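# SHARP COMPUTATIONAL LIMITS OF DISTRIBUTED SMOOTHING SPLINES UNDER RANDOM MULTIVARIATE DESIGN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many machines an averaged smoothing spline can use without losing statistical optimality, when the design is random and of any dimension $d$. For smoothness $m>d/2$ and sample size $N$, the critical number is $N^{2m/(2m+d)}$ for estimation and $N^{(4m-d)/(4m+d)}$ for testing. Neither bound carries a logarithmic factor, and neither can be exceeded by retuning the smoothing parameter. Such sharp bounds were known for equispaced points on the circle; under random design there were logarithmic or polynomial gaps. We also decide when sample splitting can replace penalization in estimation: for integer $m$, it can if and only if $d\ge3$ or $m=d$.

## 1. Introduction

A divide-and-conquer (D&C) method fits a model separately on disjoint parts of a dataset and averages the fits. Using more machines shortens each fit, but averaging does not remove the bias of a small sample. We ask exactly where this bias starts to matter in the regression model

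$$Y_i=f(X_i)+\epsilon_i,\qquad i=1,\dots,N. \tag{1.1}$$

The $X_i$ are iid with law $\pi$. The errors are iid, independent of the design, with mean zero and unit variance. The data are divided among $s$ machines, each holding $n=N/s$ observations:

$$\text{subsample } j\ \longrightarrow\ \widehat f_j\quad(1\le j\le s),\qquad \bar f=\frac1s\sum_{j=1}^s\widehat f_j .$$

Here $\widehat f_j$ is the smoothing spline (2.1), with smoothing parameter $\lambda$.

Shang and Cheng [14] found the critical order of $s$ for periodic splines on an equispaced univariate grid. Their proofs diagonalize circulant matrices, and they pointed to random and multivariate designs as the next step. Liu, Shang and Cheng [10] obtained sufficient conditions for such designs, improving on [20]. Results that use only the decay of the kernel eigenvalues, such as [9], allow $s\le N^a$ with $a<d/(2m+d)$. Table 1 compares the ranges of $s$ in [14], [10] and the present paper.

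| | Design | Estimation | Testing |
|---|---|---|---|
| [14] | equispaced, $d=1$ | $O(N^{\frac{2m}{2m+1}})$, sharp | $O(N^{\frac{4m-1}{4m+1}})$, sharp |
| [10] | random, $d=1$ | $o(N^{\frac{2m}{2m+1}}/\log N)$ | $o(N^{\frac{4m-3}{4m+1}}/\log N)$ |
| [10] | random, $d=2$ | $o(N^{\frac{(m-1)^2}{m(m+1)}}/\log N)$ | $o(N^{\frac{2m^2-7m+2}{m(2m+1)}}/\log N)$ |
| Here | random, any $d$ | $O(N^{\frac{2m}{2m+d}})$, sharp | $O(N^{\frac{4m-d}{4m+d}})$, sharp |

TABLE 1. *Numbers of machines that preserve the minimax rate. The test in [10] measures $\bar f$ in a norm depending on $\lambda$; ours, like that of [14], uses an $L^2$ norm.*

Our first contribution is the exact order of the optimally tuned risk of $\bar f$ for every $s$. It gives the estimation threshold in Table 1.

Our second contribution is the sharp threshold for the Wald-type test. For $m=2$ and $d=1$, the admissible range grows from $o(N^{5/9}/\log N)$ to $O(N^{7/9})$. The lower bound holds however small $\lambda$ is.

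Our third contribution concerns the observation in [14] that, at the critical $s$, the penalty may be taken arbitrarily small. Under random design this is true for estimation in some dimensions and false in others. We identify all optimal pairs $(s,\lambda)$ for every integer $m>d/2$.

The main tool is Lemma 6.1, which bounds the *expected* resolvent of a sample covariance operator. It applies when a machine holds only about as many points as the effective dimension, too few for its sample covariance to concentrate. The form of the bound was proposed as an approximation by Sollich and Halees [16]. The device of iterating a monotone, concave one-step map comes from work on Kalman filtering [15] and randomized Cholesky factorization [4]. Mourtada and Rosasco [11] gave a concentration-free analysis of ridge regression that is sharp when $n\lambda\gtrsim1$; the range $n\lambda\ll1$ is essential here.

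## 2. Smoothing Spline Model

Let $\mathcal H$ be a separable reproducing kernel Hilbert space on $\Omega$, with inner product $\langle\cdot,\cdot\rangle$ and measurable kernel $K$. Assume $\bar K:=\sup_xK(x,x)<\infty$. Write $K_x=K(x,\cdot)$, $J(f)=\langle f,f\rangle$ and $\mathcal B=\{f:J(f)\le1\}$. Machine $j$ holds the index set $I_j$ and computes

$$\widehat f_j=\arg\min_{f\in\mathcal H}\ \frac1{2n}\sum_{i\in I_j}(Y_i-f(X_i))^2+\frac\lambda2J(f),\qquad 0<\lambda\le1. \tag{2.1}$$

As in [14], the penalty is a squared norm, so there is no unpenalized null space.

Let $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle_2$ refer to $L^2(\pi)$. Define $\Sigma=E\{K_X\otimes K_X\}$, so that $\langle f,\Sigma g\rangle=\langle f,g\rangle_2$. Let $\mu_1\ge\mu_2\ge\cdots$ be its eigenvalues, with eigenfunctions $\psi_k$ orthonormal in $\mathcal H$. The functions $\varphi_k=\mu_k^{-1/2}\psi_k$ are orthonormal in $L^2(\pi)$. Put $\gamma=d/(2m)\in(0,1)$. We assume throughout:

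**Condition (S).** $\Sigma$ is injective, $\mu_k\asymp k^{-1/\gamma}$, and $\sup_x f(x)^2\le A\,\|f\|_2^{2(1-\gamma)}J(f)^\gamma$ for all $f\in\mathcal H$.

The main example is the **Sobolev model**. Here $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain, $\mathcal H=H^m(\Omega)$ with any equivalent Hilbert norm, and $\pi$ has a density bounded away from $0$ and $\infty$. Condition (S) then consists of the classical eigenvalue asymptotics [5] and the Gagliardo–Nirenberg inequality. By Cauchy–Schwarz, (S) also holds whenever $\mu_k\asymp k^{-1/\gamma}$ and the $\varphi_k$ form a uniformly bounded basis. This includes the periodic space of [14].

Implied constants never depend on $N$, $s$ or $\lambda$. The results are expressed through an effective penalty and an effective dimension:

$$\kappa=\lambda+n^{-2m/d},\qquad D=\kappa^{-\gamma}\asymp\min\{n,\lambda^{-\gamma}\}.$$

## 3. Minimax Optimal Estimation

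Let $\mathrm{MSE}(\bar f)=\sup_{f_0\in\mathcal B}E_{f_0}\|\bar f-f_0\|_2^2$, and set

$$\lambda_*=N^{-2m/(2m+d)},\qquad s_*=N^{2m/(2m+d)}.$$

The minimax rate over Sobolev balls is $\lambda_*$ [18].

**THEOREM 3.1.** *(Squared Bias and Variance) For all $s$ and $\lambda$,*

$$\sup_{f_0\in\mathcal B}\|E\bar f-f_0\|_2^2\asymp\kappa, \tag{3.1}$$

*and, uniformly over $f_0\in\mathcal B$,*

$$\frac DN\ \lesssim\ E\|\bar f-E\bar f\|_2^2\ \lesssim\ \frac\kappa\lambda\cdot\frac DN. \tag{3.2}$$

The lower bounds give $\mathrm{MSE}(\bar f)\gtrsim\kappa+\kappa^{-\gamma}/N\gtrsim\lambda_*+n^{-2m/d}$. The upper bounds match this at $\lambda=\max\{\lambda_*,n^{-2m/d}\}$. We therefore obtain the following.

**COROLLARY 3.2.** *(Sharp Bound on $s$) For every $1\le s\le N$,*

$$\inf_\lambda\mathrm{MSE}(\bar f)\asymp N^{-2m/(2m+d)}+(s/N)^{2m/d}.$$

*In particular, the minimax rate is attainable if and only if $s=O(s_*)$.*

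REMARK 3.1. The proof of the lower bound shows that the worst-case squared bias is at least $\mu_{2n}/4$ for *any* design, fixed or random, and any allocation of $n$ points to each machine. No arrangement of the data can therefore raise the threshold.

Theorem 3.1 determines the variance when $\theta:=\lambda n^{2m/d}\gtrsim1$. For smaller $\theta$ the local fits nearly interpolate, and the answer depends on the dimension.

**THEOREM 3.3.** *(Small Penalties) Consider the Sobolev model with integer $m>d/2$.*

*(a) If $d\ge3$ or $m=d$, then for all $s$ and $\lambda$,*

$$\mathrm{MSE}(\bar f)\asymp\kappa+\kappa^{-d/(2m)}/N.$$

*(b) In the remaining cases, $d\le2$ and $m>d$, there are $n_0,\theta_0>0$ such that for $n\ge n_0$ and $\theta\le\theta_0$,*

$$E\|\bar f-E\bar f\|_2^2\gtrsim\Psi(\theta)\frac DN,\qquad \Psi(\theta)=\begin{cases}\theta^{-1/2},&d=1,\\ \log(1/\theta),&d=2.\end{cases}$$

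Optimality always requires $\kappa\asymp\lambda_*$. Hence $\mathrm{MSE}(\bar f)=O(\lambda_*)$ holds

- in case (a), if and only if $\lambda+(s/N)^{2m/d}\asymp\lambda_*$;
- in case (b), if and only if $\lambda\asymp\lambda_*$ and $s=O(s_*)$.

The first description agrees with the diagram found in [14] for equispaced points. The second, which covers $m=2$ and $d=1$, does not.

REMARK 3.2. Take $s=1$ and let $\lambda\downarrow0$. The minimum-norm Sobolev interpolant of noisy data then has expected risk bounded in $n$ in case (a). In case (b) its expected risk is infinite for large $n$. That the risk of such interpolants does not vanish was shown in [13, 2, 7].

## 4. Minimax Optimal Testing

We test $H_0:f=0$ against $H_1:f\in\mathcal B\setminus\{0\}$. As in [14], the errors in this section are standard normal. The statistic is

$$T_{N,\lambda}=\|\bar f\|_\circ^2,$$

where $\|\cdot\|_\circ$ is any fixed Hilbertian norm equivalent to $\|\cdot\|_2$. In the Sobolev model one can take the Lebesgue $L^2$ norm, so $\pi$ need not be known. Let $e_{N,\lambda}$ and $\sigma^2_{N,\lambda}$ be the null mean and variance of $T_{N,\lambda}$ given the design. Both can be computed from the design. The test is

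$$\phi_{N,\lambda}=I\big(|T_{N,\lambda}-e_{N,\lambda}|\ge z_{1-\alpha/2}\,\sigma_{N,\lambda}\big).$$

Set

$$\lambda_{**}=N^{-4m/(4m+d)},\qquad s_{**}=N^{(4m-d)/(4m+d)}.$$

The minimax separation rate over Sobolev balls is $\lambda_{**}^{1/2}$ [6]. Note that $n^{-2m/d}\lesssim\lambda_{**}$ is equivalent to $s\lesssim s_{**}$.

**THEOREM 4.1.** *(Null Distribution) If $\lambda\to0$ and $\lambda\gtrsim n^{-2m/d}$, then under $H_0$,*

$$(T_{N,\lambda}-e_{N,\lambda})/\sigma_{N,\lambda}\xrightarrow{d}N(0,1).$$

**THEOREM 4.2.** *(Upper Bound) Let $\Delta_{N,\lambda}^2=\kappa+(\kappa/\lambda)\sqrt D/N$. For each $\varepsilon>0$ there is $c_\varepsilon$ such that, for all $N$, $s$ and $\lambda$,*

$$P_f(\phi_{N,\lambda}=1)\ge1-\varepsilon\quad\text{whenever } f\in\mathcal B,\ \|f\|_2\ge c_\varepsilon\Delta_{N,\lambda}.$$

If $\lambda\asymp\lambda_{**}$ and $s=O(s_{**})$, then $\Delta^2_{N,\lambda}\asymp\lambda_{**}$. The test then has asymptotic level $\alpha$ and attains the minimax rate.

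The converse applies to every *interval test*, that is, every test that accepts when $T_{N,\lambda}$ lies in an interval determined by the design. It therefore does not depend on how the statistic is calibrated.

**THEOREM 4.3.** *(Lower Bound) Let $N\to\infty$, and assume one of the following:*

1. *$\kappa/\lambda_{**}\to\infty$;*
2. *$\kappa/\lambda_{**}\to0$;*
3. *$\kappa\asymp\lambda_{**}$, $\lambda/\lambda_{**}\to0$, and the model is that of Theorem 3.3(b).*

*Then there are $f_N\in\mathcal B$ with $\|f_N\|_2^2/\lambda_{**}\to\infty$ such that every sequence of interval tests $\phi_N$ satisfies*

$$P_{f_N}(\phi_N=1)-P_0(\phi_N=1)\to0 .$$

Case 1 holds for every choice of $\lambda$ once $s/s_{**}\to\infty$. Thus $s_{**}$ is the sharp bound for testing. In the setting of Theorem 3.3(b), passing to subsequences shows that the test is optimal if and only if $\lambda\asymp\lambda_{**}$ and $s=O(s_{**})$.

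## 5. Discussions

Random design costs nothing in the order of the number of machines. One may use

- $s\asymp N^{2m/(2m+d)}$ machines for estimation, with $\lambda\asymp\lambda_*$;
- $s\asymp N^{(4m-d)/(4m+d)}$ machines for testing, with $\lambda\asymp\lambda_{**}$.

In both cases each machine needs only a number of observations proportional to the effective dimension. This is in the spirit of [8], where iid points are shown to be optimal for certain noiseless Sobolev approximation problems.

These limits concern the average $\bar f$ and the statistic $T_{N,\lambda}$, not all distributed procedures. One boundary of the testing diagram remains open. Outside the setting of Theorem 3.3(b), we do not decide whether the test is optimal when $s\asymp s_{**}$ and $\lambda=o(\lambda_{**})$. This does not affect the threshold for $s$.

## 6. Appendix

### 6.1. Preliminary results

Consider one machine, with design $X_1,\dots,X_n$. Put $\tau=n\lambda$, $K_i=K_{X_i}$ and $(a\otimes b)f=\langle b,f\rangle a$. Define

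$$C_k=\Big(I+\tau^{-1}\sum_{i\le k}K_i\otimes K_i\Big)^{-1},\qquad C=C_n,\qquad M=I-C,\qquad B=EC.$$

Then $0\preceq M\preceq I$ and $M$ has rank at most $n$. The local estimate is $\sum_iY_iL_i$, where $L_i=\tau^{-1}CK_i$, and

$$\sum_if(X_i)L_i=Mf,\qquad \sum_iL_i\otimes L_i=\tau^{-1}CM\preceq\tau^{-1}C. \tag{6.1}$$

Let $C^{(i)}$ be $C$ computed without $X_i$, and let $v_i=\langle K_i,C^{(i)}K_i\rangle\le\bar K$. The Sherman–Morrison formula gives

$$L_i=\frac{C^{(i)}K_i}{\tau+v_i},\qquad C^{(i)}-C=L_i\otimes C^{(i)}K_i,\qquad \operatorname{tr}M=\sum_i\frac{v_i}{\tau+v_i}. \tag{6.2}$$

We use the Efron–Stein inequality [1] in the following form: $\operatorname{Var}\xi\le\sum_iE(\xi-\xi_i)^2$ whenever $\xi_i$ does not depend on $X_i$. For $f\in\mathcal B$ we have $\langle C^{(i)}K_i,f\rangle^2\le\bar K$. Applying the inequality coordinatewise, (6.2) yields

$$E\|\Gamma(C-B)f\|^2\le\bar K\,E\sum_i\|\Gamma L_i\|^2 \tag{6.3}$$

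for every bounded linear map $\Gamma$ from $\mathcal H$ to a Hilbert space.

Bars denote averages over machines, and $\Pi_r$ is the projection onto $\operatorname{span}(\psi_1,\dots,\psi_r)$.

**LEMMA 6.1.** *Let $K$ be any bounded kernel and $\pi$ any design law with $\Sigma\ne0$. Put $v(t)=\sup_x\langle K_x,(I+t\Sigma)^{-1}K_x\rangle$. If $t\ge0$ and*

$$\tau t+2\int_0^tv(u)\,du\le k,$$

*then $EC_k\preceq(I+t\Sigma)^{-1}$.*

PROOF. Set $t_0=0$, $\delta_k=1/(\tau+v(t_k))$, $t_{k+1}=t_k+\delta_k$ and $G_k=(I+t_k\Sigma)^{-1}$. We show by induction that $EC_k\preceq G_k$; the case $k=0$ is trivial. By Sherman–Morrison,

$$\langle g,C_{k+1}g\rangle=\min_{a\in\mathbb R}\big\{\langle g-aK_{k+1},C_k(g-aK_{k+1})\rangle+\tau a^2\big\}.$$

Choose $a=\delta_k\langle g,G_kK_{k+1}\rangle$, which is independent of $C_k$. Average first over $C_k$, using the induction hypothesis, and then over $X_{k+1}$. This gives

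$$E\langle g,C_{k+1}g\rangle\le\langle g,G_kg\rangle-\big\{2\delta_k-\delta_k^2(v(t_k)+\tau)\big\}E\langle g,G_kK_{k+1}\rangle^2=\langle g,(G_k-\delta_kG_k\Sigma G_k)g\rangle .$$

The convex function $t\mapsto(1+t\mu)^{-1}$ lies above its tangents, so $G_k-\delta_kG_k\Sigma G_k\preceq G_{k+1}$. This completes the induction.

Next, $v(t_k)\ge\operatorname{tr}(\Sigma G_k)\ge\mu_1/(1+t_k\mu_1)$, whence $\delta_k\Sigma\preceq I+t_k\Sigma$. It follows that $v(u)\ge v(t_k)/2$ on $[t_k,t_{k+1}]$, and so $\int_{t_k}^{t_{k+1}}(\tau+2v)\ge1$. Summing gives $\int_0^{t_k}(\tau+2v)\ge k$. Hence $t\le t_k$. ∎

**LEMMA 6.2.** *For fixed $b\in(0,1]$ and all $k\ge\max\{bn-2,0\}$,*

$$EC_k\preceq c_b\,\kappa(\Sigma+\kappa)^{-1}. \tag{6.4}$$

*Moreover,*

$$B\succeq\lambda(\Sigma+\lambda)^{-1},\qquad E\operatorname{tr}M\lesssim D,\qquad E\operatorname{tr}(\Pi_{\lceil D\rceil}M)\gtrsim D. \tag{6.5}$$

PROOF. By Condition (S),

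$$v(t)=\sup_{x,f}\frac{f(x)^2}{J(f)+t\|f\|_2^2}\le At^{\gamma-1}.$$

For $t=c/\kappa$ this gives $\tau t+2\int_0^tv\le(c+2Ac^\gamma/\gamma)n$. If $bn\ge4$, then $k\ge bn/2$, and Lemma 6.1 with small $c$ gives (6.4). If $bn<4$, then $\kappa$ is bounded below and $C_k\preceq I$ suffices.

Taking $k=n$ and $c$ small gives $EM\succeq c\Sigma(\Sigma+\kappa)^{-1}$, which proves the last claim in (6.5). The first claim is Jensen's inequality for the operator inverse, as in [12]. It implies $E\operatorname{tr}M\le\operatorname{tr}\Sigma(\Sigma+\lambda)^{-1}\lesssim\lambda^{-\gamma}$. Since also $\operatorname{tr}M\le n$, the second claim follows. ∎

**LEMMA 6.3.** *Let $W=\kappa^{-1}\Sigma^{1/2}C_k\Sigma^{1/2}$ with $k\in\{n-1,n\}$. For each fixed integer $p\ge1$, $E\operatorname{tr}W^p\lesssim D$.*

PROOF. Put $q=p+1$, and take $q$ disjoint blocks of $\lfloor(n-1)/q\rfloor$ of the first $k$ points. Let $W_l$ be $W$ computed from block $l$ alone, with the same $\tau$ and $\kappa$. The $W_l$ are independent, $W\preceq W_l$, and $EW_l\preceq c\Sigma(\Sigma+\kappa)^{-1}$ by (6.4). In particular, $E\operatorname{tr}W\lesssim D$.

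For $u>0$, let $R_l$ be the spectral projection of $W_l$ for $(u,\infty)$. Since $R_l\preceq W_l/u$, we have $ER_l\preceq(c/u)I$ and $E\operatorname{tr}R_l\lesssim D/u$. By independence,

$$E\|R_q\cdots R_1\|_{HS}^2\lesssim Du^{-q}.$$

Let $x$ be a unit vector in the spectral subspace of $W$ for $(4q^2u,\infty)$. Then $x=W^{1/2}z$ with $\|z\|\le1/(2q\sqrt u)$. Because $(I-R_l)W(I-R_l)\preceq uI$, we get $\|x-R_lx\|\le1/(2q)$. Telescoping gives $\|R_q\cdots R_1x\|\ge1/2$.

The dimension of this subspace is thus at most $4\|R_q\cdots R_1\|_{HS}^2$. So the expected number of eigenvalues of $W$ above $u$ is $O(Du^{-p-1})$. Integrating against $pu^{p-1}du$ over $u\ge1$, and bounding the eigenvalues below $1$ by $\operatorname{tr}W$, proves the lemma. ∎

### 6.2. Proofs in Section 3

**PROOF OF THEOREM 3.1.** We have $f_0-E\bar f=Bf_0$. By (6.4) and $B\preceq I$,

$$\|Bf_0\|_2^2\le\|\Sigma^{1/2}B\Sigma^{1/2}\|_{op}\,\langle f_0,Bf_0\rangle\lesssim\kappa .$$

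For the reverse bound, note that $\|B\psi_k\|_2^2\ge\mu_k\langle\psi_k,B\psi_k\rangle^2$. Since $\operatorname{tr}(I-B)\le n$, some $k\le2n$ has $\langle\psi_k,B\psi_k\rangle\ge1/2$. This gives squared bias at least $\mu_{2n}/4\gtrsim n^{-2m/d}$. The first $k$ with $\mu_k\le\lambda$ has $\mu_k\gtrsim\lambda$, and $\langle\psi_k,B\psi_k\rangle\ge1/2$ by (6.5). This gives squared bias $\gtrsim\lambda$, and (3.1) follows.

Let $\mathcal V=E\sum_i\|L_i\|_2^2$. The variance of $\bar f$ equals $s^{-1}\{\mathcal V+E\|(C-B)f_0\|_2^2\}$. By (6.3),

$$\mathcal V/s\le E\|\bar f-E\bar f\|_2^2\le(1+\bar K)\mathcal V/s. \tag{6.6}$$

By (6.1) and (6.4), $\mathcal V\le\tau^{-1}\operatorname{tr}(\Sigma B)\lesssim\kappa D/(n\lambda)$. On the other hand,

$$\operatorname{tr}(\Pi_rM)=\sum_i\sum_{k\le r}\varphi_k(X_i)\langle\varphi_k,L_i\rangle_2 . \tag{6.7}$$

Take $r=\lceil D\rceil$. By (6.5) and Cauchy–Schwarz, $D^2\lesssim nr\mathcal V$, so $\mathcal V\gtrsim D/n$. This proves (3.2). ∎

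**PROOF OF THEOREM 3.3.** Put $h=n^{-1/d}$ and $\Omega'=\Omega/h$, so that $|\Omega'|\asymp n$. The rescaled points $z_i=X_i/h$ have density of order $1/n$ on $\Omega'$. Consequently, for every $F\ge0$,

$$E\prod_{i}(1+F(z_i))\le\exp\Big(c\int F\Big). \tag{6.8}$$

For $u\in H^m(\mathbb R^d)$, the function $u_h=u(\cdot/h)|_\Omega$ satisfies

$$J(u_h)\lesssim h^{d-2m}\|u\|_{H^m}^2. \tag{6.9}$$

Fix a smooth $\chi$ supported in the open unit ball, with $\chi(0)=1$. For a finite set $\mathcal Y$ and $z\notin\mathcal Y$, define

$$u(\zeta)=\chi(\zeta-z)\prod_{y\in\mathcal Y,\ |y-z|<1}\frac{(\zeta-y)\cdot(z-y)}{|z-y|^2}. \tag{6.10}$$

This function vanishes on $\mathcal Y$ and equals $1$ at $z$. By the Leibniz rule, $\|u\|_{H^m}\le c\prod(c/|z-y|)$, the product running over the same $y$.

**Proof of (a).** By Theorem 3.1 and (6.6), it suffices to prove $\mathcal V\lesssim1$ for $\lambda<n^{-2m/d}$. With $S=\sum_iK_i\otimes K_i$, the operator $\sum_iL_i\otimes L_i=S(S+\tau)^{-2}$ increases as $\tau\downarrow0$. It is therefore enough to bound the limit $\mathcal V_0$ of $\mathcal V$.

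Let $\mathcal H_0$ consist of the functions vanishing at $X_1,\dots,X_{n-1}$, and let $C^0$ be the orthogonal projection onto it. By (6.2) and symmetry,

$$\mathcal V_0=n\,E\frac{\|C^0K_n\|_2^2}{\langle K_n,C^0K_n\rangle^2}.$$

Choose an orthonormal basis $(w_k)$ of $\mathcal H_0$ with $\langle w_k,w_l\rangle_2=h^{2m}\rho_kI(k=l)$. Since $C^0\preceq C_{n-1}$, Lemma 6.3 with $\lambda=h^{2m}$ gives

$$E\sum_k\rho_k^p\lesssim n\qquad\text{for each fixed integer }p\ge1. \tag{6.11}$$

Extend $w_k$ to $\mathbb R^d$ by Stein's operator [17], which is bounded on both $L^2$ and $H^m$. Put $\omega_k(z)=h^{d/2-m}w_k(hz)$, and $\nu=\sum_k\omega_k^2$ on $\Omega'$. Then each $\omega_k$ vanishes on $\mathcal Y=\{z_1,\dots,z_{n-1}\}$, and

$$\int_{\Omega'}\omega_k^2\lesssim\rho_k,\qquad\|\omega_k\|_{H^m(\mathbb R^d)}^2\lesssim1+\rho_k,\qquad \mathcal V_0\lesssim\frac1nE\int_{\Omega'}\frac{\sum_k\rho_k\omega_k^2}{\nu^2}. \tag{6.12}$$

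If $u\in H^m(\mathbb R^d)$ vanishes on $\mathcal Y$ and $u(z)=1$, then $u_h\in\mathcal H_0$. Cauchy–Schwarz and (6.9) give

$$1/\nu(z)\lesssim\|u\|_{H^m}^2. \tag{6.13}$$

In particular, a bump of radius $\delta(z)=\min\{1,\operatorname{dist}(z,\mathcal Y)\}$ shows that $\nu\gtrsim\delta^{2m-d}$.

Write $\bar\rho=\sum_k\rho_k\omega_k^2/\nu$. By the inequalities of Young and Jensen,

$$\bar\rho/\nu\le\nu\bar\rho^{\,6}+\nu^{-7/5}\le\sum_k\rho_k^6\omega_k^2+\nu^{-7/5}.$$

By (6.11) with $p=7$, a random set $\mathcal G\subset\Omega'$ therefore contributes $O(1)$ to the bound on $\mathcal V_0$ whenever

$$E\int_{\mathcal G}\nu^{-7/5}\lesssim n. \tag{6.14}$$

*Case I: $d\ge3$.* By (6.8), (6.10) and (6.13),

$$E\,\nu(z)^{-7/5}\lesssim\exp\Big(c\int_{|y|<1}|y|^{-14/5}dy\Big)<\infty .$$

Thus (6.14) holds with $\mathcal G=\Omega'$.

*Case II: $m=d=1$.* Here $\nu\gtrsim\delta$. Hardy's inequality gives $\int\omega_k^2/\delta^2\lesssim\|\omega_k\|_{H^1}^2\lesssim1+\rho_k$. Now apply (6.11) and (6.12).

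*Case III: $m=d=2$.* Put $\ell(r)=\log(1+r^{-4})$, and for $y\in\mathcal Y$ define

$$U_y=4+\tfrac12\sum_{y'\in\mathcal Y\setminus\{y\}}\ell(|y-y'|).$$

Let $\mathbb B_y$ be the disc about $y$ of radius $e^{-U_y}$. This radius is at most $e^{-4}\min\{1,|y-y'|^2\}$ for each $y'\ne y$, so the discs are disjoint.

Let $\mathcal G=\Omega'\setminus\bigcup_y\mathbb B_y$. Since $\nu\gtrsim\delta^2$,

$$\int_{\mathcal G}\nu^{-7/5}\lesssim n+\sum_ye^{4U_y/5}.$$

The function $(1+|\zeta|^{-4})^{2/5}-1$ is integrable on $\mathbb R^2$. Conditioning on $y$ and using (6.8) therefore proves (6.14).

Now let $z\in\mathbb B_y$ and $\delta=|z-y|=e^{-t}$. The disc of radius $\sqrt\delta$ about $y$ contains no other point of $\mathcal Y$. Take a smooth $\eta$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$, and set

$$u(\zeta)=\delta^{-2}(\zeta-y)\cdot(z-y)\ \eta\big(t^{-1}\log(1/|\zeta-y|)\big).$$

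We have $\|u\|_{L^2}\lesssim1$. Also $|\nabla^2u|\lesssim1/(\delta t|\zeta-y|)$ on $\delta\le|\zeta-y|\le\sqrt\delta$, and $\nabla^2u=0$ elsewhere. So (6.13) gives $\nu(z)\gtrsim\delta^2t$. By (6.11) and (6.12), it remains to prove

$$\sum_y\int_{\mathbb B_y}\frac{\omega(z)^2}{|z-y|^4\log^2|z-y|}\,dz\lesssim\|\omega\|_{H^2(\mathbb R^2)}^2 \tag{6.15}$$

for $\omega$ vanishing on $\mathcal Y$, with an absolute constant. By density we may take $\omega$ smooth.

Fix a ray from $y$, and let $F(t)$ be the radial derivative of $\omega$ at distance $e^{-t}$. At that distance, $e^t\omega=\int_t^\infty e^{t-t'}F(t')\,dt'$. Jensen's inequality, Fubini's theorem and Hardy's inequality give

$$\int_{U_y}^\infty\frac{(e^t\omega)^2}{t^2}dt\lesssim\int_{U_y}^\infty\frac{F(t)^2}{t^2}dt\le\frac{2F(U_y)^2}{U_y}+8\int_{U_y}^\infty F'(t)^2dt .$$

Integrate over the rays and sum over $y$. The left side becomes that of (6.15). The last term contributes at most $8\int|\nabla^2\omega|^2$, because the discs are disjoint. The other term contributes at most a constant times $\int|\nabla\omega|^2d\mathfrak m$. Here $\mathfrak m=\sum_y\mathfrak s_y/U_y$, and $\mathfrak s_y$ is the uniform probability measure on $\partial\mathbb B_y$.

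The best constant in $\int g^2d\mathfrak m\le\Lambda\|g\|_{H^1}^2$ is the norm on $L^2(\mathfrak m)$ of the integral operator with kernel $\mathsf k(z-z')$, where $\mathsf k$ is the fundamental solution of $1-\Delta$. It satisfies $0<\mathsf k(\zeta)\lesssim\ell(|\zeta|)$. For $z\in\partial\mathbb B_y$, the circle $\partial\mathbb B_y$ has logarithmic potential $U_y$ at $z$. Any other circle $\partial\mathbb B_{y'}$ lies at distance at least $|y-y'|/2$ from $z$. Hence

$$\sum_{y'}\int\mathsf k(z-z')\,d\mathfrak s_{y'}(z')\lesssim U_y+\sum_{y'\ne y}\ell(|y-y'|)\lesssim U_y .$$

Schur's test, with the test function equal to $U_y$ on $\partial\mathbb B_y$, gives $\Lambda\lesssim1$. Applying this to the components of $\nabla\omega$ proves (6.15), and hence (a).

**Proof of (b).** Call $i$ *paired* if the unit ball $\mathbb B$ about $z_i$ lies in $\Omega'$ and contains exactly one other design point $y$ of the machine, at a distance $\delta_i\le1/2$. For $n\ge n_0$, the probability that $i$ is paired with $\delta_i\in d\delta$ is at least $c\,\delta^{d-1}d\delta$. So for any fixed $c_0$ and all small $\theta$,

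$$E\big[\delta_i^{-2}I(i\text{ paired},\ \delta_i\ge c_0\sqrt\theta)\big]\gtrsim\int_{c_0\sqrt\theta}^{1/2}\delta^{d-3}d\delta\asymp\Psi(\theta). \tag{6.16}$$

Suppose this event occurs. The function $L_i$ minimizes

$$\sum_l\big(L(X_l)-I(l=i)\big)^2+\tau J(L),\qquad \tau=\theta h^{2m-d}.$$

Compare it with $u_h$, where $u$ is given by (6.10) with $z=z_i$ and $\mathcal Y$ the other design points. By (6.9), the minimum is at most $c\theta/\delta_i^2$, which is at most $1/16$ if $c_0$ is large. Also $J(L_i)\lesssim h^{d-2m}\delta_i^{-2}$.

Thus $\tilde L=L_i(h\,\cdot)$ satisfies $\tilde L(z_i)-\tilde L(y)\ge1/2$ and $\|\nabla^m\tilde L\|_{L^2(\mathbb B)}\lesssim1/\delta_i$. In case (b) we have $m>d/2+1$, so $H^m(\mathbb B)$ embeds compactly in $C^1(\overline{\mathbb B})$. For every $\varepsilon>0$, therefore,

$$\frac1{2\delta_i}\le\sup_{\mathbb B}|\nabla\tilde L|\le\varepsilon\|\nabla^m\tilde L\|_{L^2(\mathbb B)}+c_\varepsilon\|\tilde L\|_{L^2(\mathbb B)} .$$

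Taking $\varepsilon$ small gives $\|L_i\|_2^2\gtrsim1/(n\delta_i^2)$. Since $\|(I-\Pi_r)L_i\|_2^2\le\mu_rJ(L_i)$, we even have

$$\|\Pi_rL_i\|_2^2\gtrsim\frac1{n\delta_i^2}\qquad\text{for }r=\lceil c_1n\rceil, \tag{6.17}$$

where $c_1$ is a large constant. Now (6.16) gives $\mathcal V\gtrsim\Psi(\theta)$. Since $D\asymp n$, (6.6) completes the proof. ∎

### 6.3. Proofs in Section 4

Let $a$ index all $N$ observations, and drop the subscripts from $T$, $e$, $\sigma$ and $\Delta$. Write

$$\bar f=b+Z,\qquad b=\bar Mf,\qquad Z=s^{-1}\sum_a\epsilon_aL_a .$$

Let $Q$ be the matrix with entries $s^{-2}\langle L_a,L_{a'}\rangle_\circ$. Then $\|Z\|_\circ^2=\epsilon^TQ\epsilon$, $e=\operatorname{tr}Q$ and $\sigma^2=2\operatorname{tr}Q^2$. Given the design $\mathbf X$,

$$T=\|Z\|_\circ^2+2\langle b,Z\rangle_\circ+\|b\|_\circ^2,\qquad E\{\langle b,Z\rangle_\circ^2\mid\mathbf X\}\le\sigma\|b\|_\circ^2 . \tag{6.18}$$

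By equivalence of the norms, the ordered eigenvalues of $Q$ are comparable to those of

$$V=s^{-2}\sum_a\Sigma^{1/2}L_a\otimes\Sigma^{1/2}L_a .$$

In particular, for every $r$,

$$\operatorname{tr}(\Pi_rV)=s^{-2}\sum_a\|\Pi_rL_a\|_2^2\lesssim\sqrt r\,\sigma . \tag{6.19}$$

By (6.1), $V\preceq\kappa\bar W/(\lambda N)$. Convexity of $W\mapsto\operatorname{tr}W^p$ and Lemma 6.3 give

$$E\operatorname{tr}Q^p\lesssim\Big(\frac\kappa{\lambda N}\Big)^pD . \tag{6.20}$$

**LEMMA 6.4.** *For any sequence $(s,\lambda)$ with $N\to\infty$, we have $\sigma^{-1}=O_P(N/\sqrt D)$.*

PROOF. Let $r=\lceil D\rceil$ and $\xi=\operatorname{tr}(\Pi_r\bar M)$. By (6.5), $E\xi\gtrsim D$. On one machine, (6.2) gives

$$0\le\operatorname{tr}\Pi_r(C^{(i)}-C)\le\frac{v_i}{\tau+v_i}\le\min\{1,\bar K/\tau\},$$

and the terms $v_i/(\tau+v_i)$ sum to $\operatorname{tr}M$. By Efron–Stein and (6.5),

$$\operatorname{Var}\xi\lesssim\frac{D}{s\max\{1,n\lambda\}}\lesssim D^2N^{-\gamma}.$$

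The last step uses $D\max\{1,n\lambda\}\gtrsim\min\{n,\lambda^{-\gamma}\}\max\{1,(n\lambda)^\gamma\}\ge n^\gamma$. Hence $\xi\gtrsim D$ with probability tending to one. By (6.7), Cauchy–Schwarz and (6.19),

$$\xi^2\le\operatorname{tr}(\Pi_rV)\sum_a\sum_{k\le r}\varphi_k(X_a)^2=\sqrt D\,\sigma\cdot O_P(ND).$$

The lemma follows. ∎

**PROOF OF THEOREM 4.1.** Here $\kappa\asymp\lambda$ and $D\to\infty$. By (6.20) with $p=4$ and Lemma 6.4, $\|Q\|_{op}/\sigma=O_P(D^{-1/4})$. Given the design, $T-e$ is a sum of independent centered $\chi^2_1$ variables weighted by the eigenvalues of $Q$. Lyapunov's theorem applies conditionally, and bounded convergence gives the unconditional limit. ∎

**PROOF OF THEOREM 4.2.** Let $f\in\mathcal B$ and $g=f/\|f\|_2$. Then $\|b\|_2\ge\|f\|_2-\langle g,\bar Cf\rangle_2$. Apply (6.3) with $\Gamma=\langle g,\cdot\rangle_2$. Together with (6.1), (3.1) and (6.4), it gives

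$$E\langle g,\bar Cf\rangle_2^2\le\|Bf\|_2^2+\frac{\bar K}{s\tau}\langle\Sigma g,B\Sigma g\rangle\lesssim\kappa+\frac\kappa{\lambda N}\lesssim\Delta^2 .$$

Also $E\sigma^2\lesssim\Delta^4$ by (6.20). So there is $c'_\varepsilon$ such that, with probability at least $1-\varepsilon/2$,

$$\|b\|_2\ge\|f\|_2-c'_\varepsilon\Delta\qquad\text{and}\qquad\sigma\le c'_\varepsilon\Delta^2 .$$

By (6.18) and Chebyshev's inequality, with conditional probability at least $1-\varepsilon/2$,

$$T-e\ge\|b\|_\circ^2-c''_\varepsilon\big(\sigma^{1/2}\|b\|_\circ+\sigma\big).$$

On these events, the right side exceeds $z_{1-\alpha/2}\sigma$ if $\|f\|_2\ge c_\varepsilon\Delta$ with $c_\varepsilon$ large enough. ∎

**PROOF OF THEOREM 4.3.** It suffices to find deterministic $f_N\in\mathcal B$ such that

$$\|f_N\|_2^2/\lambda_{**}\to\infty,\qquad\|\bar Mf_N\|_2^2/\sigma\xrightarrow{P}0 . \tag{6.21}$$

Indeed, (6.18) then gives $T=\|Z\|_\circ^2+o_P(\sigma)$ under $f_N$, whereas $T=\|Z\|_\circ^2$ under $H_0$. The Carbery–Wright inequality [3] states that a quadratic polynomial $q$ in independent standard normal variables satisfies $P\{|q|\le\eta(Eq^2)^{1/2}\}\le c\sqrt\eta$, with an absolute constant $c$. Hence

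$$\sup_xP\big(|\,\|Z\|_\circ^2-x|\le\eta\sigma\mid\mathbf X\big)\le c\sqrt\eta .$$

Apply this at the endpoints of the acceptance interval. With the same design and errors, the decisions under $f_N$ and under $H_0$ agree with probability tending to one.

Put $D_*=\lambda_{**}^{-\gamma}$, and note that $N\lambda_{**}=\sqrt{D_*}$ and $D_*\le N^{2/3}$.

*Case 1.* Here $w:=D_*/D\to\infty$ and $w\le2D_*$. Set

$$r=\lceil D_*w^{-\gamma^2/20}\rceil,\qquad r'=\lceil D_*w^{-\gamma/4}\rceil .$$

For $r<k\le2r$ we have $\psi_k\in\mathcal B$ and $\|\psi_k\|_2^2=\mu_k\asymp\lambda_{**}w^{\gamma/20}$. We bound the average of $\|\bar M\psi_k\|_2^2$ over these $k$, treating the ranges of $\Pi_{r'}$ and $I-\Pi_{r'}$ separately.

Let $\Phi$ be the $N\times r$ matrix $(\varphi_k(X_a))$. Its rows are iid with identity second moment. Condition (S), applied on $\operatorname{span}(\varphi_1,\dots,\varphi_{2r})$, shows that their squared lengths are at most $cr$. The matrix Chernoff inequality [19, Theorem 1.1] then gives

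$$P(\|\Phi\|_{op}^2>2N)\le r(\mathrm e/4)^{N/(cr)}\to0 .$$

Now $\bar M\psi_k=\mu_k^{1/2}s^{-1}\sum_a\varphi_k(X_a)L_a$. On the complementary event, (6.19) therefore yields

$$\frac1r\sum_k\|\Pi_{r'}\bar M\psi_k\|_2^2\le\frac{2N\mu_r}r\operatorname{tr}(\Pi_{r'}V)\lesssim w^{\gamma(1+\gamma)/20-\gamma/8}\,\sigma\le w^{-\gamma/40}\sigma .$$

For the other part, use $0\preceq\bar M\preceq I$, (6.5) and Lemma 6.4:

$$\frac1{r\sigma}\sum_k\|(I-\Pi_{r'})\bar M\psi_k\|_2^2\le\frac{\mu_{r'}\operatorname{tr}\bar M}{r\sigma}=O_P\Big(\frac{N\mu_{r'}\sqrt D}r\Big)=O_P\big(w^{\gamma^2/20-1/4}\big).$$

So the average of $\|\bar M\psi_k\|_2^2/\sigma$ tends to zero in probability. By concavity of $x\mapsto\min\{1,x\}$, there are deterministic indices $k_N\in(r,2r]$ with

$$E\min\{1,\|\bar M\psi_{k_N}\|_2^2/\sigma\}\to0 .$$

Then $f_N=\psi_{k_N}$ satisfies (6.21).

*Cases 2 and 3.* We first show that $\sigma/\lambda_{**}\to\infty$ in probability. In Case 2 we have $D/D_*\to\infty$, so this follows from Lemma 6.4.

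In Case 3 we have $n\asymp D_*$, $s\to\infty$ and $\theta\to0$. Put $\theta'=\max\{\theta,s^{-1/2}\}$ and

$$\zeta_j=\frac1n\sum_{i\in I_j}\delta_i^{-2}I\big(i\text{ paired},\ \delta_i\ge c_0\sqrt{\theta'}\big).$$

These variables are iid, nonnegative and $O(\sqrt s)$. By (6.16), $E\zeta_j\gtrsim\Psi(\theta')\to\infty$. Since $\operatorname{Var}\bar\zeta\lesssim E\zeta_1/\sqrt s$, we get $\bar\zeta\to\infty$ in probability. By (6.17) and (6.19),

$$\sigma\gtrsim\frac{\bar\zeta}{s\sqrt n}\asymp\bar\zeta\,\lambda_{**},$$

as claimed.

In either case, choose $\beta_N\to\infty$ so slowly that $\beta_N\lambda_{**}\le\mu_1$ for large $N$ and $\beta_N\lambda_{**}/\sigma\to0$ in probability. Let $f_N=(\beta_N\lambda_{**})^{1/2}\varphi_1$. Then $f_N\in\mathcal B$, and

$$\|\bar Mf_N\|_2^2\le\mu_1J(f_N)=\beta_N\lambda_{**}.$$

This proves (6.21). ∎
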